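\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\db}{\overline{\partial}}
\newcommand{\Ca}{\db^{-1}}
\newcommand{\Cab}{\partial^{-1}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\title{A short proof of uniqueness for the inverse boundary value problem with singular potentials in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the Dirichlet-Neumann map of a planar Lipschitz domain determines a potential in $L^p$, $p>1$. The proof uses Bukhgeim's solutions at a single value of the large parameter. It needs neither stationary phase nor decay rates.
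\end{abstract}

\section{Introduction}

This note concerns the recovery of an unbounded Schr\"odinger potential from boundary measurements in two dimensions. Consider a bounded Lipschitz domain $\Omega\subset\R^2$ and a complex-valued $q\in L^p(\Omega)$, $p>1$. If $0$ is not a Dirichlet eigenvalue of $\Delta+q$, the solutions of $\Delta u+qu=0$ in $\Omega$ define the Dirichlet-Neumann map $\Lambda_q:u|_{\partial\Omega}\mapsto\partial_\nu u|_{\partial\Omega}$ (see Section~\ref{appendix}). The uniqueness problem is to show that
\begin{equation}\label{question}
\Lambda_{q_1}=\Lambda_{q_2}\ \Rightarrow\ q_1=q_2.
\end{equation}
Bl{\aa}sten, Tzou and Wang \cite{BTW} proved \eqref{question} for $p>4/3$. We give a short proof of their theorem, and the same proof covers every $p>1$.

The complex geometrical optics (CGO) solutions that we use are those of Bukhgeim \cite{Bukhgeim}, with phase $\tau(z-z_0)^2$. His method was extended to $p>2$ in \cite{IY,BIY}. In these works and in \cite{BTW}, the solutions are inserted into Alessandrini's identity and $\tau\to\infty$. The main term has size $\tau^{-1}$, so all other terms must be controlled to that accuracy. In \cite{BTW} this takes decay estimates for conjugated Cauchy operators, separate arguments for the terms of order $0$, $1$, $2$ and higher, and a theorem of Serov and P\"aiv\"arinta \cite{SP} which gives $q_1-q_2\in L^2$.

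The range $p>1$ was reached recently in two independent papers. Feizmohammadi \cite{F} combines Nachman's $\db$-equation \cite{Nachman} at large frequencies with a Carleman estimate for Hilbert space valued functions. C\^arstea and Wang \cite{CW}, who treat smooth domains, are closer to this note. They remove the tail of Bukhgeim's series by decay estimates and average over $z_0$ (for such averaging see also \cite{Tejero}). They then treat the remaining terms by kernel bounds, a Riemann--Lebesgue lemma for quadratic phases and a duality argument.

Our simplification comes from the choice of norm. We write the phase as $\tau z^2+kz$, which up to a constant is Bukhgeim's phase with $k=-2\tau z_0$, and we measure the remainders as \emph{Fourier multipliers in the variable $k$}. In this norm the main term of Alessandrini's identity has size $\norm{q_1-q_2}_1$ for every $\tau$. It is therefore enough that the remainders tend to zero, however slowly, and this follows from one change of variables. For large $\tau$ we obtain $\norm{q_1-q_2}_1\leq\frac12\norm{q_1-q_2}_1$.

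The individual tools are classical. The norm is that of the Fourier--Stieltjes algebra, in the form due to Bochner and Eberlein \cite[Section~1.9]{Rudin}. Norms of this kind in a spectral parameter are familiar in scattering theory, see for instance \cite{BG}. The change of variables is the half-period shift from the textbook proof of the Riemann--Lebesgue lemma. The last step is a version of the Paley--Wiener argument \cite{PW} that a small perturbation of the trigonometric system is complete. No result from the works cited above is assumed in the proof.

\section{Main results}

\begin{theorem}\label{uniqueness}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $q_1,q_2\in L^p(\Omega)$, $1<p<\infty$, be complex-valued. Suppose that neither $\Delta+q_1$ nor $\Delta+q_2$ has $0$ as a Dirichlet eigenvalue. If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$.
\end{theorem}

The second theorem needs some notation, which stays in force throughout. We identify $\R^2$ with $\C$. Integrals are with respect to area, and over $\C$ if no domain is shown. The potentials are extended by zero, $X$ is an open disc containing $\overline\Omega$, and $\chi$ is the indicator function of $X$. For $\tau>0$ and $k\in\C$ put
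\[
\Phi(z)=\tau z^2+kz,\qquad e_k(z)=e^{2i\re(kz)},\qquad
E(z)=e^{i(\Phi+\overline\Phi)}=e^{2i\tau\re(z^2)}e_k(z).
\]

A \emph{trigonometric polynomial} is a finite sum $\sum_k c_ke_k$. For a function $\mu:\C\to\C$, let $\norm{\mu}_M\in[0,\infty]$ be the least constant such that
\begin{equation}\label{Mnorm}
\Big\lVert\sum_k \mu(k)c_ke_k\Big\rVert_{L^\infty(\C)}
\leq\norm{\mu}_M\Big\lVert\sum_k c_ke_k\Big\rVert_{L^\infty(\C)}
\end{equation}
for all trigonometric polynomials. A \emph{family} is a function $f(z,k)$ on $\C\times\C$ which is continuous in $z$ for each $k$ and satisfies
\[
\norm{f}_*:=\sup_{z\in\C}\norm{f(z,\cdot)}_M<\infty.
\]

\begin{theorem}\label{CGO}
Let $q_1,q_2\in L^p(\Omega)$, $1<p<\infty$, and let $\delta>0$. For all sufficiently large $\tau$ there are families $f_1,f_2$ with $\norm{f_j-1}_*\leq\delta$ such that, for every $k\in\C$, the functions
\[
u_1=e^{i\Phi}f_1(\cdot,k),\qquad u_2=e^{i\overline\Phi}f_2(\cdot,k)
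\]
belong to $W^{1,2}(\Omega)$ and satisfy $(\Delta+q_j)u_j=0$ in $\Omega$.
\end{theorem}

\section{Notation and setup for the CGO solutions}

We first record the properties of the multiplier norm, and then reduce the Schr\"odinger equation to Bukhgeim's integral equation.

\begin{lemma}\label{multipliers}
The norm $\norm{\cdot}_M$ has the following properties.
\begin{enumerate}
\item[(a)] $\abs{\mu(k)}\leq\norm{\mu}_M$ and $\norm{\mu_1\mu_2}_M\leq\norm{\mu_1}_M\norm{\mu_2}_M$.
\item[(b)] For each $y\in\C$ the function $k\mapsto e_k(y)$ has norm $1$. In particular $\norm{1}_M=1$.
\item[(c)] Suppose that $\mu(k)=\int\mu_t(k)\,dt$ converges absolutely for each $k$, where $t$ ranges over any measure space. If $\norm{\mu_t}_M\leq G(t)$ with $G$ integrable, then $\norm{\mu}_M\leq\int G(t)\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{Mnorm} to a single exponential, and for the product apply it twice. The multiplier in (b) translates a polynomial by $y$. For (c), move the finite sum in \eqref{Mnorm} under the integral sign.
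\end{proof}

The Cauchy operators $\Ca$ and $\Cab$ are the convolutions with $1/(\pi z)$ and $1/(\pi\overline z)$. These kernels are fundamental solutions of $\db=(\partial_1+i\partial_2)/2$ and $\partial=(\partial_1-i\partial_2)/2$. Apart from the choice of cut-off, the next operators are the ones used in \cite{BTW}.

\begin{definition}\label{Sdef}
For a bounded continuous function $f$ on $\C$, set
\[
S_1f=-\tfrac14\Ca\big(E^{-1}\chi\,\Cab(Eq_1f)\big),\qquad
S_2f=-\tfrac14\Cab\big(E^{-1}\chi\,\Ca(Eq_2f)\big).
\]
On a family, $S_j$ acts in the variable $z$ for each $k$, with the same $k$ in $E$.
\end{definition}

Call the inner integration variable $w$ and the outer one $\zeta=w-y$. Computing $E(w)/E(w-y)$ gives
\begin{equation}\label{Skernel}
S_jf(z)=\iint e^{2i\tau\re(2wy-y^2)}\,e_k(y)\,a_{j,z}(w,y)\,f(w)\,dw\,dy,
\end{equation}
where
\[
a_{1,z}(w,y)=\frac{\chi(w-y)\,q_1(w)}{4\pi^2\,(z-w+y)\,\overline y},\qquad
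a_{2,z}(w,y)=\frac{\chi(w-y)\,q_2(w)}{4\pi^2\,\overline{(z-w+y)}\,y}.
\]
These kernels depend on neither $\tau$ nor $k$. The next lemma shows in particular that the integrals converge absolutely for every $z$.

\begin{lemma}\label{kernel}
The function $g_j(\zeta)=\int\abs{q_j(w)}\,\abs{\zeta-w}^{-1}dw$ belongs to $L^{2p}(X)$. The map $z\mapsto a_{j,z}$ is continuous from $\C$ to $L^1(\C^2)$ and tends to zero as $\abs z\to\infty$.
\end{lemma}

\begin{proof}
Let $s$ be the exponent conjugate to $2p$. Since $p>1$ we have $s<2$, so $1/\zeta\in L^s_{loc}(\C)$. As $\frac1p+\frac1s=1+\frac1{2p}$ and $X$ is bounded, Young's convolution inequality gives $g_j\in L^{2p}(X)$. By H\"older's inequality,
\begin{align*}
4\pi^2\norm{a_{j,z}-a_{j,z'}}_1
&=\int_X\Big\lvert\frac1{z-\zeta}-\frac1{z'-\zeta}\Big\rvert\,g_j(\zeta)\,d\zeta\\
&\leq\Big\lVert\frac1{z-\cdot}-\frac1{z'-\cdot}\Big\rVert_{L^s(X)}\norm{g_j}_{L^{2p}(X)}.
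\end{align*}
This tends to zero as $z'\to z$, because translation is continuous in $L^s_{loc}$. In the same way $4\pi^2\norm{a_{j,z}}_1\leq\norm{(z-\cdot)^{-1}}_{L^s(X)}\norm{g_j}_{L^{2p}(X)}$, which is finite and tends to zero as $\abs z\to\infty$.
\end{proof}

\begin{lemma}\label{fixedpoint}
Fix $\tau$ and $k$, and let $f_j$ be bounded continuous functions with $f_j=1+S_jf_j$. Then $u_1=e^{i\Phi}f_1$ and $u_2=e^{i\overline\Phi}f_2$ belong to $W^{1,2}(\Omega)$ and satisfy $(\Delta+q_j)u_j=0$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $\Phi$ is holomorphic, we have in the sense of distributions in $X$
\[
4\db u_1=-e^{-i\overline\Phi}\,\Cab(Eq_1f_1),\qquad
\Delta u_1=4\partial\db u_1=-e^{-i\overline\Phi}Eq_1f_1=-q_1u_1.
\]
For $u_2$, interchange $\partial$ with $\db$ and $\Phi$ with $\overline\Phi$. Hence in $X$ the bounded function $u_j$ is the sum of a harmonic function and the logarithmic potential of $-q_ju_j$. The former is smooth on $\overline\Omega$. The gradient of the latter is bounded by a constant times $g_j\in L^2(X)$. Thus $u_j\in W^{1,2}(\Omega)$.
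\end{proof}

\section{The multiplier estimate and CGO existence}

The following proposition is the only place where oscillation is used. In \eqref{Skernel}, a small shift of $w$ reverses the sign of the first exponential and leaves $e_k(y)$ unchanged. The same shift therefore serves all $k$ at once.

\begin{proposition}\label{small}
Let $\varepsilon>0$ and $j\in\{1,2\}$. For all sufficiently large $\tau$,
\[
\norm{S_j1}_*\leq\varepsilon\qquad\text{and}\qquad
\norm{S_j^2f}_*\leq\varepsilon\norm{f}_*\quad\text{for every family }f.
\]
\end{proposition}

\begin{proof}
We drop the index $j$. By Lemma~\ref{kernel}, the map $z\mapsto a_z$ is uniformly continuous and its range is relatively compact in $L^1(\C^2)$. Put
\[
A=1+\sup_z\norm{a_z}_1,\qquad
\omega(t)=\sup_{\abs{z-z'}\leq t}\norm{a_z-a_{z'}}_1.
\]
These do not depend on $\tau$. We have $\omega\leq2A$, and $\omega(t)\to0$ as $t\to0$. Consider the families $F$ such that, for all $z$ and $z'$,
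\begin{equation}\label{class}
\norm{F(z,\cdot)}_M\leq A,\qquad
\norm{F(z,\cdot)-F(z',\cdot)}_M\leq\omega(\abs{z-z'}).
\end{equation}
The constant $1$ is such a family. So is $Sf$ whenever $\norm f_*\leq1$, by \eqref{Skernel} and Lemma~\ref{multipliers}. It thus suffices to show that, for large $\tau$, every $F$ satisfying \eqref{class} has $\norm{SF}_*\leq\varepsilon$.

For $y\neq0$ let $h=\pi/(4\tau y)\in\C$. Replacing $w$ by $w+h$ adds $\pi$ to the phase $2\tau\re(2wy-y^2)$. Make this substitution in the inner integral of \eqref{Skernel} and add the result to the original formula:
\begin{multline*}
2SF(z,k)=\iint e^{2i\tau\re(2wy-y^2)}\,e_k(y)\\
\times\big[a_z(w,y)F(w,k)-a_z(w+h,y)F(w+h,k)\big]\,dw\,dy.
\end{multline*}
The bracket equals
\[
a_z(w,y)\big(F(w,k)-F(w+h,k)\big)+\big(a_z(w,y)-a_z(w+h,y)\big)F(w+h,k).
\]
Hence Lemma~\ref{multipliers} and \eqref{class} give $2\norm{SF(z,\cdot)}_M\leq N_\tau(a_z)$, where $N_\tau$ is the seminorm on $L^1(\C^2)$ defined by
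\[
N_\tau(b)=\int\Big(\omega(\abs h)\,\norm{b(\cdot,y)}_1
+A\,\norm{b(\cdot,y)-b(\cdot+h,y)}_1\Big)\,dy.
\]

The integrand is at most $4A\norm{b(\cdot,y)}_1$, so $N_\tau(b)\leq4A\norm b_1$. For almost every $y$ it tends to zero as $\tau\to\infty$, since $h\to0$ and translation is continuous in $L^1(\C)$. By dominated convergence, $N_\tau(b)\to0$ for each fixed $b$. Now cover $\{a_z:z\in\C\}$ by finitely many $L^1$-balls of radius $\varepsilon/(4A)$, with centres $b_l$. For large $\tau$ we get
\[
2\norm{SF}_*\leq\sup_zN_\tau(a_z)\leq\varepsilon+\max_lN_\tau(b_l)\leq2\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CGO}]
Choose $0<\varepsilon<1$ with $2\varepsilon/(1-\varepsilon)\leq\delta$. For large $\tau$, Proposition~\ref{small} shows that $\norm{S_j^{2n-1}1}_*$ and $\norm{S_j^{2n}1}_*$ are at most $\varepsilon^n$ for all $n\geq1$. By Lemma~\ref{multipliers}(a) the series
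\[
f_j=\sum_{n=0}^\infty S_j^n1
\]
converges uniformly. By Lemma~\ref{multipliers}(c) for the counting measure,
\[
\norm{f_j-1}_*\leq2\varepsilon/(1-\varepsilon)\leq\delta.
\]
For each $k$ the operator $S_j$ is bounded in the supremum norm, by \eqref{Skernel}. Hence $f_j=1+S_jf_j$, and Lemma~\ref{fixedpoint} applies.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{uniqueness}]
Fix one $\tau$ for which Theorem~\ref{CGO} holds with $\delta=1/5$, and put
\[
Q(z)=e^{2i\tau\re(z^2)}\big(q_1(z)-q_2(z)\big),\qquad r=f_1f_2-1.
\]
By Lemma~\ref{multipliers}(a) we have $\norm r_*\leq2\delta+\delta^2<1/2$. Alessandrini's identity (Lemma~\ref{alessandrini}) states that $\int_\Omega(q_1-q_2)u_1u_2\,dz=0$, that is,
\[
\int_\Omega Q(z)e_k(z)\,dz=-\int_\Omega Q(z)\,r(z,k)\,e_k(z)\,dz\qquad\text{for all }k\in\C.
\]
Let $P=\sum_kc_ke_k$ be a trigonometric polynomial. Multiply by $c_k$ and sum over $k$. For each $z$, apply \eqref{Mnorm} with $\mu=r(z,\cdot)$ and evaluate at the point $z$. This gives
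\begin{equation}\label{absorb}
\Big\lvert\int_\Omega QP\,dz\Big\rvert
\leq\int_\Omega\abs{Q(z)}\,\Big\lvert\sum_kr(z,k)c_ke_k(z)\Big\rvert\,dz
\leq\frac12\norm Q_1\norm P_{L^\infty(\C)}.
\end{equation}

A continuous function $\psi$ with compact support in $\Omega$ extends periodically from a square containing $\overline\Omega$. By the Weierstrass theorem this extension is a uniform limit on $\C$ of trigonometric polynomials. So \eqref{absorb} holds with $\psi$ in place of $P$. Taking the supremum over all such $\psi$ with $\abs\psi\leq1$ yields $\norm Q_1\leq\frac12\norm Q_1$. Thus $Q=0$ and $q_1=q_2$.
\end{proof}

\section{Appendix: The Dirichlet-Neumann map}\label{appendix}

We recall the standard weak formulation and the identity of \cite{Alessandrini}. Let $q\in L^p(\Omega)$, $1<p<\infty$. The embedding $W^{1,2}(\Omega)\subset L^{2p/(p-1)}(\Omega)$ is compact. Hence the symmetric bilinear form
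\[
B_q(u,v)=\int_\Omega(\nabla u\cdot\nabla v-quv)\,dz
\]
is bounded on $W^{1,2}(\Omega)$, and the Fredholm alternative holds for the Dirichlet problem. A function $u\in W^{1,2}(\Omega)$ solves $(\Delta+q)u=0$ exactly when $B_q(u,\cdot)$ vanishes on $W^{1,2}_0(\Omega)$. If $0$ is not a Dirichlet eigenvalue, each element of $H^{1/2}(\partial\Omega)$ is the trace of a unique solution $u$, and $\Lambda_q$ is defined by
\[
\langle\Lambda_q(u|_{\partial\Omega}),v|_{\partial\Omega}\rangle=B_q(u,v),\qquad v\in W^{1,2}(\Omega).
\]

\begin{lemma}\label{alessandrini}
If $\Lambda_{q_1}=\Lambda_{q_2}$ and $u_j\in W^{1,2}(\Omega)$ solve $(\Delta+q_j)u_j=0$, then $\int_\Omega(q_1-q_2)u_1u_2\,dz=0$.
\end{lemma}

\begin{proof}
Let $v$ solve $(\Delta+q_2)v=0$ with the same trace as $u_1$. Then
\[
B_{q_1}(u_1,u_2)=B_{q_2}(v,u_2)=B_{q_2}(u_1,u_2).
\]
The first equality is the hypothesis. The second holds because $v-u_1\in W^{1,2}_0(\Omega)$ and $u_2$ is a solution. Subtracting the outer terms gives the identity.
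\end{proof}

\end{document}
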